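\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\title{Quadratic Hecke sums via the pre-trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
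  A theorem of Nelson reduces holomorphic quantum unique ergodicity on
  compact Shimura curves to estimates for sums of Hecke eigenvalues
  along irreducible quadratic polynomials. We give a short proof that
  needs no triple product formula, base change or nonvanishing theorem.
  We isolate one eigenform in the pre-trace formula by means of the
  Rankin--Selberg functional equation. The quadratic polynomials then
  appear as reduced norms of quaternions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
Fix an indefinite rational quaternion algebra $B$, of reduced
discriminant $d_B$, and a maximal order $R \subset B$. We embed $B$ in
$M_2(\R)$, so that the reduced norm and trace become $\det$ and $\tr$.
Put
\[
  R^{(m)} := \{\gamma \in R : \det \gamma = m\}, \qquad
  \Gamma := R^{(1)}, \qquad
  \mathbf{Y} := \Gamma \backslash \HH, \qquad
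  d\mu := \frac{dx\,dy}{y^2}.
\]
As $k$ tends to infinity along a sequence of even integers, let
$\varphi_k$ be a holomorphic Hecke cusp form of weight $k$ for $\Gamma$,
scaled so that $\int_{\mathbf{Y}} y^k |\varphi_k|^2 \, d\mu = 1$. The
mass of these forms is expected to equidistribute.

\begin{conjecture}\label{conj:que}
  If $\Psi$ is a bounded continuous function on $\mathbf{Y}$, then
  \[
    \lim_{k \to \infty} \int_{\mathbf{Y}} \Psi \, y^k |\varphi_k|^2 \, d\mu
    = \frac{1}{\mu(\mathbf{Y})} \int_{\mathbf{Y}} \Psi \, d\mu .
  \]
\end{conjecture}

For $B = M_2(\Q)$, Luo--Sarnak \cite{LS} used the Fourier expansion at
the cusp to translate this conjecture into a statement about shifted
convolution sums, and Holowinsky--Soundararajan \cite{HS} proved it. For
any other $B$ there is no cusp, and as far as we know the conjecture is
open. Nelson \cite{Ne3} discovered that a criterion of Luo--Sarnak type
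exists even so. Creech \cite{Cr} later made Nelson's argument
quantitative and deduced effective equidistribution for almost all
eigenforms.

\subsection{Results}
Our purpose is to give a simpler proof of Nelson's criterion. For a
polynomial $Q$, let $\|Q\|$ be the largest absolute value of a
coefficient. For $f \in C^\infty(\R^\times_+)$ and $N \in \Z_{\geq 0}$,
set
\[
  \mathcal{S}_N(f) := \max_{j \leq N} \, \sup_{y > 0} \,
  (y + 1/y)^N |(y \partial_y)^j f(y)|.
\]
Write $\lambda_{\varphi_k}$ for the normalized Hecke eigenvalues and
$L(\ad \varphi_k, s)$ for the finite part of the adjoint $L$-function.
When $Q \in \Q[n]$ is an irreducible quadratic with
$Q(\Z) \subseteq \Z$, put
\[
  \mathcal{H}_k(Q,f) := \frac{1}{k L(\ad \varphi_k, 1)}
  \sum_{n \geq 1} \lambda_{\varphi_k}(|Q(n)|) f(n/k).
\]

\begin{conjecture}[Nelson]\label{conj:sums}
  For some $A \geq 0$, the following holds. If $Q_k$ are irreducible
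  integer-valued quadratics and $f_k \in C^\infty(\R^\times_+)$ satisfy
  $\sup_k \mathcal{S}_N(f_k) < \infty$ for every $N$, then
  $\|Q_k\|^{-A} \mathcal{H}_k(Q_k,f_k) \to 0$ as $k \to \infty$.
\end{conjecture}

The formulation in \cite{Ne3} asks that the $\varphi_k$ be non-dihedral.
As noted there, this is automatic for a maximal order.

\begin{theoremA}[Nelson]
  If the sequence $(\varphi_k)$ satisfies Conjecture \ref{conj:sums},
  then it satisfies Conjecture \ref{conj:que}.
\end{theoremA}

For split $B$ the conclusion holds unconditionally by \cite{HS}. The
content of the theorem is thus the case of a division algebra, and like
\cite{Ne3} we assume from now on that we are in that case.

\begin{remark}
  Let $\mathcal{Q}$ be the set of quadratics in $\Z[n]$ that are
  irreducible over $\Q_p$ for every $p \mid d_B$. We use Conjecture
  \ref{conj:sums} only for $Q_k \in \mathcal{Q}$, and so recover the
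  refinement remarked upon in \cite[\S1.2]{Ne3}. We do not treat
  \cite[Thm B]{Ne3}, a separate result about restrictions of Hilbert
  modular forms.
\end{remark}

\subsection{Main ideas of the proof}
The proof in \cite{Ne3} takes $\Psi$ to be a Hecke--Maass form and
passes to a central $L$-value by Watson's formula \cite{Wa}. It selects
a quadratic field using the nonvanishing theorem of Friedberg--Hoffstein
\cite{FH} and base changes $\varphi_k$ to that field. Ichino's twisted
triple product formula \cite{Ic} and the local computations of
\cite{CC, Ch} then lead to a period on a non-compact quotient, which can
be unfolded.

We omit all of these steps, as well as the bounds of Deligne and
Hoffstein--Lockhart. Our automorphic inputs are the Jacquet--Langlands
correspondence and Rankin--Selberg theory for
$\mathrm{GL}_2 \times \mathrm{GL}_2$, both of which \cite{Ne3} also
uses, and the formula for the Bergman kernel.

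Let $\phi$ be an eigenform of weight $l \asymp k$. The function
$L(\varphi_k \times \phi, s)$ has a pole only when $\phi$ is
proportional to $\varphi_k$. Its functional equation expresses the
residue as a sum of $\lambda_{\varphi_k}(m) \lambda_\phi(m)$ over
$m \lesssim k^2$. We multiply by the mass of $\phi$, sum over $\phi$ and
$l$, and apply the pre-trace formula. This gives an exact formula for
the mass of $\varphi_k$ as a weighted sum of
$\lambda_{\varphi_k}(\det \gamma)$ over $\gamma \in R$. The weight
confines $\gamma / \sqrt{\det \gamma}$ to within about $1/k$ of $\pm 1$.
Hence, in effect, $\gamma = \beta + n$ with $\beta$ bounded and $n$ an
integer of size $k$, and we are looking at the sums
\[
  \sum_{n \asymp k} \lambda_{\varphi_k}(\det(\beta + n)).
\]
The quadratic $\det(\beta + n)$ is irreducible because $B$ is a division
algebra.

One point needs care. The conductor of $L(\varphi_k \times \phi,s)$ drops
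as $l$ approaches $k$, so one half of the formula for the residue does
not vary slowly with $l$. We choose the test function so that this half
involves only frequencies $e^{i l \theta}$ with
$|\sin \theta| \leq 1/(4\sqrt{m})$. An elliptic element of $R^{(m)}$ has
eigenvalues $\sqrt{m}\, e^{\pm i \theta}$ with
$|\sin \theta| \geq 1/(2 \sqrt{m})$, since its discriminant is a nonzero
integer. The two therefore never resonate.

Several of these ideas have precedents. Selecting forms in a trace
formula by the pole of an $L$-function is Langlands's proposal
\cite{La}, pursued for Rankin--Selberg convolutions by Herman \cite{He}.
Proposition \ref{prop:isolate} extracts a residue by the same device as
Nelson's approximate functional equation for periods
\cite[\S5]{Ne1}. Luo \cite{Lu} used the Bergman kernel to prove
equidistribution on average over a basis. The separation of a quaternion
near the identity into scalar and trace-free parts is central to
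Nelson's work on quantum variance \cite{Ne2}, where it is carried out
with theta functions; a related route to Theorem A is sketched, but not
completed, in \cite[\S1.4]{Ne3}.

\subsection{Plan for this paper}
After the reductions of \S\ref{sec:prelim}, we isolate $\varphi_k$ in
\S\ref{sec:afe} and derive the exact formula for its mass in
\S\ref{sec:pretrace}. We estimate the weights in that formula in
\S\ref{sec:arch} and conclude in \S\ref{sec:proof}.

\section{Notation and preliminary reductions}\label{sec:prelim}

For even $l \geq 4$, the normalized Hecke operators on holomorphic forms
of weight $l$ are
\[
  T_m \phi(z) := m^{(l-1)/2} \sum_{\gamma \in \Gamma \backslash R^{(m)}}
  (cz+d)^{-l} \phi(\gamma z), \qquad
  \gamma = \begin{pmatrix} a & b \\ c & d \end{pmatrix}.
\]
Let $\mathcal{B}_l$ be an orthonormal basis of eigenforms, with
eigenvalues $\lambda_\phi(m)$. By the Jacquet--Langlands correspondence
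and multiplicity one \cite{JL}, the $\lambda_\phi$ are the normalized
eigenvalues of pairwise distinct newforms of weight $l$ on
$\Gamma_0(d_B)$. We write $\varphi := \varphi_k$ and
$\lambda := \lambda_\varphi$, and arrange that
$\varphi \in \mathcal{B}_k$. The only pointwise bound we need is the
trivial one,
\begin{equation}\label{eq:trivial}
  |\lambda(m)| \leq m^{-1/2} \, \#(\Gamma \backslash R^{(m)})
  \leq m^{-1/2} \sum_{e \mid m} e \ll m.
\end{equation}

Since $\mathbf{Y}$ is compact, it suffices to treat smooth $\Psi$ of
mean zero. Choose $\chi \in C_c^\infty(\HH)$ whose translates under
$\Gamma/\{\pm 1\}$ sum to $1$, and put $\psi := \chi \Psi$. Then
$\psi \in C_c^\infty(\HH)$ and $\int_\HH \psi \, d\mu = 0$. Setting
\[
  \mu_\phi(\psi) := \int_\HH \psi \, y^l |\phi|^2 \, d\mu
  \qquad (\phi \in \mathcal{B}_l),
\]
we must show that $\mu_\varphi(\psi) \to 0$.

Fix a nonnegative $w \in C_c^\infty((1/2,2))$ with
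$\sum_{X \in 2^{\Z}} w(y/X) = 1$ for all $y > 0$; in particular,
$w(1) = 1$. Throughout, $k$ is sufficiently large and $j$ denotes a
nonnegative integer. Implied constants may depend on $R$, $\psi$, $w$,
$j$ and the integer $N$ of the next lemma, but on nothing else.

We assume Conjecture \ref{conj:sums} from now on. A diagonal argument
gives it some uniformity (compare \cite[\S8]{Ne3}).

\begin{lemma}\label{lem:uniform}
  There is an integer $N \geq 0$ such that, for all large $k$,
  \begin{equation}\label{eq:uniform}
    |\mathcal{H}_k(Q,f)| \leq \|Q\|^N \mathcal{S}_N(f)
    \qquad (Q \in \mathcal{Q}, \ f \in C_c^\infty(\R^\times_+)).
  \end{equation}
  Moreover, $k L(\ad \varphi, 1) \gg k^{-N}$.
\end{lemma}

\begin{proof}
  If no such $N$ exists, then we can find weights $k_1 < k_2 < \dotsb$
  and pairs $(Q_{k_N}, f_{k_N})$ with $\mathcal{S}_N(f_{k_N}) = 1$ and
  $|\mathcal{H}_{k_N}(Q_{k_N}, f_{k_N})| > \|Q_{k_N}\|^N$. For each $j$
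  we have $\mathcal{S}_j(f_{k_N}) \leq 1$ once $N \geq j$. Taking
  $f_k = 0$ for the remaining $k$, and noting that $\|Q\| \geq 1$ on
  $\mathcal{Q}$, we contradict Conjecture \ref{conj:sums}.

  Next, take $\gamma_0 \in \Gamma \setminus \{\pm 1\}$ and
  $Q(n) := \det(\gamma_0 + n - 1)$. This lies in $\mathcal{Q}$, because
  $B \otimes \Q_p$ is a division algebra for $p \mid d_B$. With
  $f(y) := w(ky)$ we have $\mathcal{H}_k(Q,f) = 1/(k L(\ad \varphi,1))$
  and $\mathcal{S}_N(f) \ll k^N$, so the last assertion follows from
  \eqref{eq:uniform}.
\end{proof}

We fix such an $N$ and set
\[
  J := 8N + 15, \qquad M := 4J.
\]

\section{Approximate functional equation for residues}\label{sec:afe}

Let $l \in [k/2, 2k]$ be even, and put
\[
  h_+ := \frac{l+k}{2} - 1, \qquad h_- := \frac{|l-k|}{2}, \qquad
  q := \frac{d_B}{4\pi^2}, \qquad
  \omega(m) := \prod_{p \mid \gcd(m,d_B)} (p+1).
\]
For $\phi \in \mathcal{B}_l$, the Rankin--Selberg $L$-function is given
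for $\Re(s) > 1$ by the absolutely convergent series
\[
  L(\varphi \times \phi, s) = \zeta(2s) \sum_{m \geq 1}
  \frac{\omega(m) \lambda(m) \lambda_\phi(m)}{m^s}.
\]
We use its classical properties \cite{Ja, Li}. It continues
meromorphically, with polynomial growth in vertical strips, and
\[
  \Lambda(s) := q^s \, \Gamma(s + h_+) \Gamma(s + h_-)
  L(\varphi \times \phi, s)
  \quad \text{satisfies} \quad \Lambda(s) = \Lambda(1-s).
\]
If $\phi \neq \varphi$, then $\Lambda$ is entire. If $\phi = \varphi$,
then its only poles are simple ones at $0$ and $1$, and
$L(\varphi \times \varphi, s) = \zeta(s) L(\ad \varphi, s)$.\footnote{The
  ramified data are as follows. At $p \mid d_B$ both local components
  are unramified twists of Steinberg, and
  $\lambda(p^j) \lambda_\phi(p^j) = (\epsilon/p)^j$ with
  $\epsilon = \pm 1$. The convolution has conductor $p^2$, root number
  $(-\epsilon)^2 = 1$ and Euler factor
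  \[
    (1 - \epsilon p^{-s})^{-1} (1 - \epsilon p^{-s-1})^{-1}
    = (1 - p^{-2s})^{-1}
    \Bigl(1 + (p+1) \sum\nolimits_{j \geq 1} (\epsilon p^{-s-1})^j \Bigr),
  \]
  which accounts for $\omega$. The archimedean root number is
  $i^{2h_+ + 1} i^{2h_- + 1} = i^{2 \max(k,l)} = 1$.}

Write $\tilde{w}(s) := \int_0^\infty w(y) y^{s-1} \, dy$, and define
\[
  G_h(s) := \frac{\Gamma(s+h)}{\Gamma(1-s+h)}, \qquad
  H(s) := (1-2s) \frac{\Gamma(M + 1/2 - s)}{\Gamma(1+s)}
  (32 q)^{-s} \tilde{w}(s).
\]
The function $H$ is holomorphic for $\Re(s) < M + 1/2$, decays rapidly
in vertical strips and has $H(0) > 0$. Its particular shape serves only
to give Lemma \ref{lem:weights}(iii). For real $m > 0$, set
$V_l(m) := V_l^+(m) - V_l^-(m)$, where
\begin{align*}
  V_l^+(m) &:= \int_{(2)} H(1-s) \zeta(2s) G_{h_+}(s) (q/m)^s \,
             \frac{ds}{2\pi i}, \\
  V_l^-(m) &:= \int_{(2)} H(s) \zeta(2s) G_{h_-}(s) (q/m)^s \,
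             \frac{ds}{2\pi i}.
\end{align*}

\begin{proposition}\label{prop:isolate}
  For $\phi \in \mathcal{B}_l$,
  \[
    \sum_{m \geq 1} \omega(m) \lambda(m) \lambda_\phi(m) V_l(m)
    = 1_{\phi = \varphi} \, q H(0) (k-1) L(\ad \varphi, 1).
  \]
\end{proposition}

\begin{proof}
  Put
  \[
    E(s) := q^s G_{h_+}(s) L(\varphi \times \phi, s)
    = \frac{\Lambda(s)}{\Gamma(s + h_-) \Gamma(1 - s + h_+)}.
  \]
  The functional equation gives
  $E(1-s) = q^s G_{h_-}(s) L(\varphi \times \phi, s)$, so the sum in
  question equals
  \[
    \Bigl( \int_{(2)} - \int_{(-1)} \Bigr) H(1-s) E(s) \, \frac{ds}{2\pi i}.
  \]
  If $\phi \neq \varphi$, then $E$ is entire. If $\phi = \varphi$, then
  $h_- = 0$, so $1/\Gamma(s + h_-)$ cancels the pole at $0$. The only
  pole of $E$ is then at $1$, with residue $q (k-1) L(\ad \varphi, 1)$.
\end{proof}

Here and below we abbreviate
\[
  \nu := \sqrt{m} / k.
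\]

\begin{lemma}\label{lem:weights}
  Let $m > 0$, and let $l \in [k/2,2k]$ be even.
  \begin{enumerate}[(i)]
  \item For $\sigma \in \{2, M\}$, we have
    $(m \partial_m)^j V_l^\pm(m) \ll k^{-1} \nu^{-2\sigma}$.
  \item The definition of $V_l^+(m)$ makes sense for all real
    $l \in [k/2,2k]$, and $\partial_l^j V_l^+(m) \ll k^{-1-j} \nu^{-4}$.
  \item There is a function $g$ on $\R^\times_+$, with
    $g(y) \ll y^{-1/4}$ and $g(y) = 0$ for $y > 1/16$, such that
    \[
      V_l^-(m) = \int_0^\pi g(m \sin^2 \theta) e^{i(l-k)\theta} \, d\theta.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) On the line $\Re(s) = \sigma$, the complex conjugate of $1-s+h$ is
  $s + h - (2\sigma - 1)$. Hence, for real $0 \leq h \leq 2k$,
  \begin{equation}\label{eq:G-bound}
    |G_h(s)| = \prod_{n=1}^{2\sigma - 1} |s + h - n| \ll (k|s|)^{2\sigma - 1}.
  \end{equation}
  Move the contours to that line and differentiate under the integral.

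  (ii) The partial fraction expansion of $\Gamma'/\Gamma$ gives
  \[
    \partial_h \log G_h(s)
    = \sum_{n \geq 0} \frac{2s-1}{(n+h+s)(n+h+1-s)}.
  \]
  For $\Re(s) = 2$, $h \asymp k$ and $j \geq 1$, it follows that
  $\partial_h^j \log G_h(s) \ll |s| k^{-j}$, and so
  $\partial_h^j G_h(s) \ll (|s|/k)^j |G_h(s)|$. Now apply
  \eqref{eq:G-bound} with $h = h_+$.

  (iii) For $0 < \Re(s) < 1/2$ and $h \in \Z_{\geq 0}$, we have
  \begin{equation}\label{eq:beta}
    I_h := \int_0^\pi (\sin \theta)^{-2s} e^{\pm 2 i h \theta} \, d\theta
    = \sqrt{\pi} \, \frac{\Gamma(1/2 - s)}{\Gamma(s)} G_h(s).
  \end{equation}
  Indeed, the sign is immaterial and the case $h = 0$ is Euler's beta
  integral. Integrating the derivative of
  $(\sin \theta)^{1-2s} e^{i(2h+1)\theta}$ over $[0,\pi]$ gives
  $(1-s+h) I_{h+1} = (s+h) I_h$, which is also the recursion for $G_h$.

  Since $H(1/2) = 0$, we may move the contour defining $V_l^-$ to
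  $\Re(s) = 1/4$. Inserting \eqref{eq:beta} gives the stated formula
  with
  \[
    g(y) := \frac{1}{\sqrt{\pi}} \int_{(1/4)} (1-2s) \zeta(2s)
    \frac{P(s)}{s} \tilde{w}(s) (32 y)^{-s} \, \frac{ds}{2\pi i},
  \]
  where $P(s) := \Gamma(M + 1/2 - s)/\Gamma(1/2 - s)$ is a polynomial.
  Clearly $g(y) \ll y^{-1/4}$. In the half-plane $\Re(s) > 0$ the
  integrand is holomorphic and $\tilde{w}(s) \ll 2^{\Re(s)} |s|^{-j}$.
  Sending the contour to the right shows that $g(y) = 0$ when $32y > 2$.
\end{proof}

\section{The pre-trace formula}\label{sec:pretrace}

To a real matrix
$\gamma = \left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right)$
and a point $z = x + iy \in \HH$ we attach
\[
  m := \det \gamma, \qquad t := \tr \gamma, \qquad D := t^2 - 4m,
\]
\[
  r := |b| + |c| + |d-a|, \qquad u := \frac{c|z|^2 + (d-a)x - b}{y}.
\]
The quantities $D$, $r$ and $u$ do not change when a scalar is added to
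$\gamma$. Moreover $r$ is a norm on $M_2(\R)/\R$, and
$|D| = |(d-a)^2 + 4bc| \leq r^2$. When $m > 0$, we also put
\[
  \kappa := \frac{(\gamma z - \bar{z})(cz+d)}{2 i y \sqrt{m}}
  = \frac{t + iu}{2\sqrt{m}}, \qquad
  K_l = K_l(\gamma,z) := (l-1) \kappa^{-l}.
\]

For even $l \geq 4$, the Bergman kernel is given by the locally
uniformly and absolutely convergent series
\[
  \sum_{\phi \in \mathcal{B}_l} \phi(z) \overline{\phi(z')}
  = \frac{l-1}{8\pi} \sum_{\gamma \in \Gamma}
  \Bigl( \frac{2i}{(\gamma z - \overline{z'})(cz+d)} \Bigr)^l
\]
(see \cite[Ch.~6]{Mi}). Applying $T_m$ in the variable $z$ and then
setting $z' = z$ yields the pre-trace formula
\begin{equation}\label{eq:pretrace}
  \sum_{\phi \in \mathcal{B}_l} \lambda_\phi(m) \, y^l |\phi(z)|^2
  = \frac{1}{8\pi \sqrt{m}} \sum_{\gamma \in R^{(m)}} K_l(\gamma,z).
\end{equation}
For any real matrix $\gamma$ with $m > 0$, define
\[
  F(\gamma) := \frac{1}{\sqrt{m}} \sum_{l \text{ even}} w(l/k) V_l(m)
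  \int_\HH \psi(z) K_l(\gamma,z) \, d\mu(z).
\]

\begin{proposition}\label{prop:exact}
  We have
  \begin{equation}\label{eq:exact}
    8 \pi q H(0) (k-1) L(\ad \varphi, 1) \, \mu_\varphi(\psi)
    = \sum_{m \geq 1} \omega(m) \lambda(m)
    \sum_{\gamma \in R^{(m)}, \, \gamma \notin \Z} F(\gamma).
  \end{equation}
\end{proposition}

\begin{proof}
  Multiply the identity of Proposition \ref{prop:isolate} by
  $8 \pi w(l/k) \mu_\phi(\psi)$, sum over the finitely many $l$ and
  $\phi$, and apply \eqref{eq:pretrace}. A scalar $\gamma$ has
  $\kappa = \pm 1$, so it contributes nothing because
  $\int_\HH \psi \, d\mu = 0$.
\end{proof}

Each $\gamma$ in \eqref{eq:exact} generates a quadratic field, so its
discriminant $D$ is a nonzero integer.

\section{Estimates for archimedean integrals}\label{sec:arch}

In this section, $\gamma$ is any real matrix with
\begin{equation}\label{eq:range}
  m \geq 1, \qquad |D| \geq 1.
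\end{equation}
In particular $r \geq 1$. Let $\Delta := y^2(\partial_x^2 + \partial_y^2)$.
Direct differentiation gives
\begin{equation}\label{eq:u}
  y^2 (u_x^2 + u_y^2) = (2cx + d - a)^2 + (2cy - u)^2 = u^2 + D,
  \qquad \Delta u = 2u.
\end{equation}
We draw three consequences. First,
$|\kappa|^2 = 1 + (u^2 + D)/(4m) \geq 1$. Second, for each $z$ the
quadratic form $u^2 + (u^2 + D)$ in $(b,c,d-a)$ is positive definite. By
compactness,
\begin{equation}\label{eq:r}
  |u| \ll r \ll |D|^{1/2} (1 + |u|) \qquad (z \in \supp \psi).
\end{equation}
Third, put $\tau := t/(2\sqrt{m})$. Then \eqref{eq:u} says that
$y^2(\kappa_x^2 + \kappa_y^2) = \kappa^2 - 2\tau\kappa + 1$ and
$\Delta \kappa = 2(\kappa - \tau)$, so the chain rule gives the
recurrence
\begin{equation}\label{eq:recurrence}
  2 \tau K_{l+1} = K_l + K_{l+2} - \frac{\Delta K_l}{l(l-1)}
  \qquad (l \in \Z_{\geq 2}).
\end{equation}

\begin{lemma}\label{lem:oscillation}
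  Let $v$ be a smooth function supported in $[1/2,2]$ with
  $v^{(j)} \ll 1$ for all $j$. If $|\sin \theta| \leq 1/(4\sqrt{m})$,
  then for each $j$,
  \[
    \sum_{l \text{ even}} v(l/k) e^{il\theta} \int_\HH \psi K_l \, d\mu
    \ll k^2 \Bigl( \frac{\nu (1+\nu)^2}{r} \Bigr)^j.
  \]
\end{lemma}

\begin{proof}
  By averaging over $\theta$ and $\theta + \pi$, we may drop the
  condition that $l$ be even. Call a smooth function $\alpha(\xi,z)$,
  which may depend on $k$, $\gamma$ and $\theta$, an \emph{amplitude} if
  it is supported in $[1/2 - O(1/k), 2 + O(1/k)] \times \supp \psi$ and
  its derivatives of each order $j \geq 0$ are $O(1)$. We prove the
  stated bound for
  \[
    S(\alpha) := \sum_{l \in \Z} e^{il\theta}
    \int_\HH \alpha(l/k,z) K_l \, d\mu
  \]
  for any amplitude $\alpha$. In view of \eqref{eq:r}, we need to save
  powers of $|D|$ and of $1 + |u|$.

  \emph{Saving powers of $|D|$.} Put
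  $\alpha_\pm(\xi,z) := \alpha(\xi \pm 1/k, z)$. We apply
  \eqref{eq:recurrence}, shift the index $l$ and move $\Delta$ onto the
  amplitude. This gives $2(\tau - \cos \theta) S(\alpha) = S(\alpha')$,
  where
  \[
    \alpha' := (\alpha_+ - 2\alpha + \alpha_-) \cos \theta
    + i (\alpha_+ - \alpha_-) \sin \theta
    - \frac{e^{i\theta} \Delta \alpha_+}{k\xi(k\xi - 1)}.
  \]
  By Taylor's theorem, $\alpha'$ is an amplitude multiplied by
  $k^{-2} + k^{-1} m^{-1/2} = \nu(1+\nu)/m$. On the other hand,
  $\delta := |\tau - \cos \theta|$ satisfies
  \[
    \delta(\delta + 2) \geq |\tau^2 - \cos^2 \theta|
    = \Bigl| \frac{D}{4m} + \sin^2 \theta \Bigr| \geq \frac{3|D|}{16 m}.
  \]
  By \eqref{eq:range}, it follows that
  $\delta \gg \min(|D|/m, (|D|/m)^{1/2}) \geq |D|^{1/2}/m$. Iterating $j$
  times, we find an amplitude $\alpha_j$ with
  \begin{equation}\label{eq:step-one}
    S(\alpha) = \Bigl( \frac{\nu(1+\nu)}{|D|^{1/2}} \Bigr)^j S(\alpha_j).
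  \end{equation}

  \emph{Saving powers of $1 + |u|$.} Fix $z \in \supp \psi$. The
  integrand of $S(\alpha_j)$ is $\sum_l b_l \rho^l$, where
  $b_l := (l-1) \alpha_j(l/k,z)$ and $\rho := e^{i\theta}/\kappa$. Since
  $|\rho| \leq 1$, this sum is $O(k^2)$. If $|u| \geq 1$, then comparing
  imaginary parts gives
  \[
    |\rho^{-1} - 1| = |\kappa - e^{i\theta}|
    \geq \frac{|u|}{2\sqrt{m}} - |\sin \theta| \geq \frac{|u|}{4\sqrt{m}}.
  \]
  In that case we apply the identity
  $(\rho^{-1} - 1) \sum_l b_l \rho^l = \sum_l (b_{l+1} - b_l) \rho^l$ a
  total of $j$ times. The $j$th differences of $b_l$ are $O(k^{1-j})$,
  so the sum is $O(k^2 (\nu/|u|)^j)$. Thus, whatever the size of $u$,
  \[
    \sum_l b_l \rho^l \ll k^2 \Bigl( \frac{1+\nu}{1+|u|} \Bigr)^j.
  \]
  Insert this into \eqref{eq:step-one} and use \eqref{eq:r}.
\end{proof}

We can now show that $F$ is concentrated where $r \ll 1$ and
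$m \asymp k^2$. Set
\[
  T := r (\nu + 1/\nu).
\]
We write $\partial_t$ for differentiation along the line $\gamma + \R$,
on which the trace $t$ is a coordinate.

\begin{proposition}\label{prop:F}
  Assume \eqref{eq:range}.
  \begin{enumerate}[(i)]
  \item We have $F(\gamma) \ll T^{-J}$.
  \item If $t \geq 2r$, then $(t\partial_t)^j F(\gamma) \ll T^{j+5}$ for
    every $j$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (i) For the part of $F$ involving $V_l^-$, we insert Lemma
  \ref{lem:weights}(iii) and apply Lemma \ref{lem:oscillation} with
  $v = w$, noting that
  \[
    \int_0^\pi |g(m \sin^2 \theta)| \, d\theta
    \ll \int_0^{1/\sqrt{m}} (m\theta^2)^{-1/4} \, d\theta \ll m^{-1/2}.
  \]
  For the part involving $V_l^+$, Lemma \ref{lem:weights}(ii) lets us
  apply Lemma \ref{lem:oscillation} with $\theta = 0$ and
  $v(\xi) = k \nu^4 w(\xi) V^+_{k\xi}(m)$. Together these give
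  \begin{equation}\label{eq:F-first}
    F(\gamma) \ll (\nu^{-2} + \nu^{-5})
    \Bigl( \frac{\nu(1+\nu)^2}{r} \Bigr)^j.
  \end{equation}
  If $\nu \leq 1$, we conclude by taking $j = J + 5$. If $\nu \geq 1$,
  then \eqref{eq:F-first} with $j = 2J$ gives
  $F(\gamma) \ll \nu^{6J} r^{-2J}$. Lemma \ref{lem:weights}(i) with
  $\sigma = M$ and the bound $|K_l| \leq l$ give
  $F(\gamma) \ll \nu^{-8J}$. The geometric mean of these two bounds is
  $(r\nu)^{-J}$.

  (ii) Here $|D|/t^2 \leq (r/t)^2 \leq 1/4$, and
  \[
    m = \frac{t^2}{4} (1 - D/t^2), \qquad
    \kappa = (1 + iu/t)(1 - D/t^2)^{-1/2}.
  \]
  For $j \geq 1$ and $z \in \supp \psi$, it follows that
  $(t\partial_t)^j \log m \ll 1$ and, by \eqref{eq:r}, that
  $(t\partial_t)^j \log \kappa \ll r/t$. Since $|\kappa| \geq 1$ and
  $kr/t \asymp r/\nu \leq T$, we obtain $(t\partial_t)^j K_l \ll k T^j$
  for $j \geq 0$. Lemma \ref{lem:weights}(i) with $\sigma = 2$ gives
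  $(t\partial_t)^j (m^{-1/2} V_l(m)) \ll k^{-2} \nu^{-5} \leq k^{-2} T^5$.
  Apply the product rule and sum over the $O(k)$ values of $l$.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

It remains to sort the right-hand side of \eqref{eq:exact} into
quadratic sums. There are $O(kZ^4)$ terms with $T \leq Z$, and
$m \leq k^2 T^2$. By \eqref{eq:trivial} and Proposition \ref{prop:F}(i),
the sum converges absolutely, so we may rearrange it freely.

Let $\mathcal{R}$ be the set of non-scalar $\beta \in R$ with
$0 \leq \tr \beta < 2d_B$. It has $O(Z^3)$ elements with
$r(\beta) \leq Z$. Each non-scalar $\gamma \in R$ with $t \geq 0$ is
uniquely of the form $\beta + d_B n$, with $\beta \in \mathcal{R}$ and
$n \in \Z_{\geq 0}$. Its determinant is
\[
  Q_\beta(n) := \det(\beta + d_B n)
  = d_B^2 n^2 + d_B \tr(\beta) \, n + \det \beta.
\]
Since $B \otimes \Q_p$ is a division algebra for $p \mid d_B$, we have
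$Q_\beta \in \mathcal{Q}$. Also $\|Q_\beta\| \ll r(\beta)^2$ and
$\omega(Q_\beta(n)) = \omega(\det \beta)$. For $X \in 2^\Z$, define
\[
  f_{\beta,X,k}(y) :=
  \begin{cases}
    w(y/X) \, F(\beta + d_B k y) & \text{if } kX \geq 2 r(\beta), \\
    0 & \text{otherwise.}
  \end{cases}
\]
In the first case, for $X/2 < y < 2X$, the matrix $\beta + d_B k y$ has
$t \geq d_B k X \geq 4r$ and $t \asymp kX$. It therefore satisfies
\eqref{eq:range}, so that $f_{\beta,X,k} \in C_c^\infty(\R^\times_+)$.
It also has $\nu \asymp X$, whence
\[
  T \asymp T_{\beta,X} := r(\beta) (X + 1/X).
\]

For $n \geq 1$ and $Q_\beta(n) \geq 1$, the sum
$\sum_X f_{\beta,X,k}(n/k)$ is $F(\beta + d_B n)$ times a factor in
$[0,1]$, and that factor is $1$ when $n \geq 4r(\beta)$. Since
$F(-\gamma) = F(\gamma)$, the right-hand side of \eqref{eq:exact} equals
\[
  2 k L(\ad \varphi, 1) \sum_{\beta \in \mathcal{R}} \sum_{X \in 2^\Z}
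  \omega(\det \beta) \, \mathcal{H}_k(Q_\beta, f_{\beta,X,k})
  + O(\mathcal{E}),
\]
where $\mathcal{E}$ is the sum of $m |F(\gamma)|$ over non-scalar
$\gamma \in R$ with $m \geq 1$ and $|t| \leq 10 d_B r$. Such $\gamma$
have $m \ll r^2$, so $T \gg \max(k,r)$, and there are $O(Z^4)$ of them
with $r \leq Z$. By Proposition \ref{prop:F}(i),
\[
  \mathcal{E} \ll k^{-N-1} \sum_\gamma r^{N+3-J} \ll k^{-N-1}.
\]
Dividing \eqref{eq:exact} by $k L(\ad \varphi,1)$, which is $\gg k^{-N}$
by Lemma \ref{lem:uniform}, we arrive at
\begin{equation}\label{eq:final}
  \mu_\varphi(\psi) \ll \frac{1}{k}
  + \sum_{\beta \in \mathcal{R}} \sum_{X \in 2^\Z}
  |\mathcal{H}_k(Q_\beta, f_{\beta,X,k})|.
\end{equation}

We finish by dominated convergence. For $f = f_{\beta,X,k}$, we have
$y \partial_y = (t - \tr \beta) \partial_t$ with
$0 \leq t - \tr \beta \leq t$, so Proposition \ref{prop:F} gives
\begin{equation}\label{eq:f-bounds}
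  \|f\|_\infty \ll T_{\beta,X}^{-J}, \qquad
  \|(y\partial_y)^j f\|_\infty \ll T_{\beta,X}^{j+5}.
\end{equation}
For fixed $\beta$ and $X$, each norm $\mathcal{S}_j(f_{\beta,X,k})$ is
therefore bounded in $k$. By Conjecture \ref{conj:sums}, each summand in
\eqref{eq:final} tends to zero.

To dominate the summands, we use the Landau--Kolmogorov inequality
\[
  \|\eta^{(j)}\|_\infty^2 \ll \|\eta\|_\infty \|\eta^{(2j)}\|_\infty
  \qquad (\eta \in C_c^\infty(\R)).
\]
Applied in the variable $\log y$, it turns \eqref{eq:f-bounds} into
$\mathcal{S}_N(f) \ll T_{\beta,X}^{N + (2N + 5 - J)/2}$. By
\eqref{eq:uniform} and our choice $J = 8N + 15$,
\[
  \mathcal{H}_k(Q_\beta, f_{\beta,X,k})
  \ll T_{\beta,X}^{4N + (5 - J)/2}
  = r(\beta)^{-5} (X + 1/X)^{-5}.
\]
This bound is independent of $k$ and summable over $\beta$ and $X$.
Hence the right-hand side of \eqref{eq:final} tends to zero, and Theorem
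A is proved. \qed

\begin{thebibliography}{Ne3}

\bibitem[CC]{CC}
Shih-Yu Chen and Yao Cheng.
\newblock On Deligne's conjecture for certain automorphic $L$-functions
for $\mathrm{GL}(3) \times \mathrm{GL}(2)$ and $\mathrm{GL}(4)$.
\newblock {\em Doc. Math.}, 24:2241--2297, 2019.

\bibitem[Ch]{Ch}
Yao Cheng.
\newblock Special value formula for the twisted triple product
$L$-function and an application to the restricted $L^2$-norm problem.
\newblock {\em Forum Math.}, 33(1):59--108, 2021.

\bibitem[Cr]{Cr}
Steven Creech.
\newblock Cancellation in sums of Hecke eigenvalues over quadratic
polynomials and mass equidistribution.
\newblock Preprint, arXiv:2508.18666, 2025.

\bibitem[FH]{FH}
Solomon Friedberg and Jeffrey Hoffstein.
\newblock Nonvanishing theorems for automorphic $L$-functions on
$\mathrm{GL}(2)$.
\newblock {\em Ann. of Math. (2)}, 142(2):385--423, 1995.

\bibitem[He]{He}
P.~Edward Herman.
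\newblock Beyond endoscopy for the Rankin--Selberg $L$-function.
\newblock arXiv:1003.0462, 2010.

\bibitem[HS]{HS}
Roman Holowinsky and Kannan Soundararajan.
\newblock Mass equidistribution for Hecke eigenforms.
\newblock {\em Ann. of Math. (2)}, 172(2):1517--1528, 2010.

\bibitem[Ic]{Ic}
Atsushi Ichino.
\newblock Trilinear forms and the central values of triple product
$L$-functions.
\newblock {\em Duke Math. J.}, 145(2):281--307, 2008.

\bibitem[Ja]{Ja}
Herv\'e Jacquet.
\newblock {\em Automorphic forms on $\mathrm{GL}(2)$. Part II}.
\newblock Lecture Notes in Math. 278. Springer, 1972.

\bibitem[JL]{JL}
Herv\'e Jacquet and Robert~P. Langlands.
\newblock {\em Automorphic forms on $\mathrm{GL}(2)$}.
\newblock Lecture Notes in Math. 114. Springer, 1970.

\bibitem[La]{La}
Robert~P. Langlands.
\newblock Beyond endoscopy.
\newblock In {\em Contributions to automorphic forms, geometry, and
  number theory}, pages 611--697. Johns Hopkins Univ. Press, 2004.

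\bibitem[Li]{Li}
Wen-Ch'ing~Winnie Li.
\newblock $L$-series of Rankin type and their functional equations.
\newblock {\em Math. Ann.}, 244(2):135--166, 1979.

\bibitem[Lu]{Lu}
Wenzhi Luo.
\newblock Equidistribution of Hecke eigenforms on the modular surface.
\newblock {\em Proc. Amer. Math. Soc.}, 131(1):21--27, 2003.

\bibitem[LS]{LS}
Wenzhi Luo and Peter Sarnak.
\newblock Mass equidistribution for Hecke eigenforms.
\newblock {\em Comm. Pure Appl. Math.}, 56(7):874--891, 2003.

\bibitem[Mi]{Mi}
Toshitsune Miyake.
\newblock {\em Modular forms}.
\newblock Springer, 1989.

\bibitem[Ne1]{Ne1}
Paul~D. Nelson.
\newblock Evaluating modular forms on Shimura curves.
\newblock {\em Math. Comp.}, 84(295):2471--2503, 2015.

\bibitem[Ne2]{Ne2}
Paul~D. Nelson.
\newblock Quantum variance on quaternion algebras, I, II, III.
\newblock Preprints, 2016--2019.

\bibitem[Ne3]{Ne3}
Paul~D. Nelson.
\newblock Quadratic Hecke sums and mass equidistribution.
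\newblock {\em Int. Math. Res. Not. IMRN}, 2022.
\newblock doi:10.1093/imrn/rnab093; arXiv:2001.08704.

\bibitem[Wa]{Wa}
Thomas~C. Watson.
\newblock {\em Rankin triple products and quantum chaos}.
\newblock Ph.D. thesis, Princeton University, 2002. arXiv:0810.0425.

\end{thebibliography}
\end{document}
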